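\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\Cox}{\hfill$\Box$}

\begin{document}
\title{A short proof of the Gibbs-non-Gibbs thresholds for the fuzzy Kac-Potts model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jahnel and K\"ulske on the Gibbs-non-Gibbs transition in the fuzzy Potts model with Kac interaction. Both halves of the theorem follow from one elementary free energy estimate. We need no large deviation principle for profiles and no description of the low-temperature phases. At the threshold itself the original statement needs a correction. We prove non-Gibbsianness there under a condition on the Riemann sums of the interaction, which all smooth interactions satisfy, and we show by an example that it can fail otherwise.
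\end{abstract}

\section{Introduction}

The image of a Gibbs measure under a local map need not be Gibbs \cite{EFS93}. A basic example is the fuzzy Potts model, in which the $q$ colors are grouped into classes and only the class of each spin is observed. In mean field, H\"aggstr\"om and K\"ulske \cite{HK04} showed that the Gibbs property is lost at the critical temperature of the smallest class with at least three colors.

Fern\'andez, den Hollander and Mart\'inez \cite{FHM14} introduced a notion of Gibbsianness for Kac models on the torus. Jahnel and K\"ulske \cite[Theorem 2.7]{JK17} proved that the mean-field thresholds persist for the fuzzy Kac-Potts model, leaving aside low-temperature classes of size two. They establish a large deviation principle for color profiles on diluted sets, identify minimizers of its rate function, and compute the limiting kernels on both sides of a critical profile. Henning, Kraaij and K\"ulske \cite{HKK19} later settled the classes of size two. They use the same large deviation principle and refer to \cite{JK17} for the larger classes.

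We reprove the theorem of \cite{JK17} by working with partition functions only. The proof of Theorem \ref{main}, in Sections \ref{sec:kernel}--\ref{sec:main}, covers everything asserted there except non-Gibbsianness exactly at the threshold. That assertion turns out to be false for some continuous interactions. Theorem \ref{threshold} gives a counterexample and a corrected version.

\subsection{Strategy of proof and further results}

Given the fuzzy configuration, the classes carry independent Potts models. We bound their partition functions from below by Jensen's inequality, and from above by a product of mean-field partition functions.

Below the threshold, the upper bound shows that an energy of the order of the volume is unlikely. For smaller energies the Gibbs weight is too weak to overcome Hoeffding's inequality. So the local field vanishes and the kernels converge.

Above the threshold we assign the sites to two classes by independent coin tosses with parameter $t$. The two bounds then match. The limiting free energy is a sum of two convex functions of $t$, and one of them has a corner. But in finite volume the derivative in $t$ is an averaged log-ratio of single-site conditional probabilities, so the Gibbs property would rule out a corner.

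Several ingredients are borrowed. The factorization over classes is from \cite{HK04,JK17}, and the idea that dilution only lowers the effective inverse temperature is from \cite{JK17}. The comparison with mean-field blocks goes back to Lebowitz and Penrose \cite{LP66}; see \cite{BM17} for much more general free energy asymptotics. The derivative in $t$ is the Margulis-Russo formula \cite{Ru81}. For time-evolved mean-field models, the link between Gibbsianness and differentiability of a rate function is discussed in \cite{HRZ15,KRZ}. Apart from textbook inequalities, the only result we quote is the mean-field Theorem \ref{EW}, which \cite{JK17} uses as well.

\section{Model and main results}
\subsection{The Kac-Potts model}

Let $\T^d=\mathbb R^d/\mathbb Z^d$, $\De=\mathbb Z^d/n\mathbb Z^d$ and $N=n^d$. Fix a continuous symmetric function $J\ge0$ on $\T^d$ with $\int J=1$. For $x,y\in\De$ and $\La\subset\De$ put
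\[
K_{xy}=\frac1NJ\Bigl(\frac{x-y}n\Bigr),\qquad
\kappa(\La)=\max_{x\in\De}\sum_{y\in\La}K_{xy},\qquad \kappa_n=\kappa(\De).
\]
Every row of $K$ sums to $\kappa_n$, a Riemann sum of $J$, so $\kappa_n\to1$. The Kac-Potts model at inverse temperature $\beta\ge0$ is the probability measure
\[
\mu_n(\sigma)\propto\exp\Bigl(\beta\sum_{x,y\in\De}K_{xy}1_{\sigma(x)=\sigma(y)}\Bigr),\qquad\sigma\in\{1,\dots,q\}^\De .
\]

We first recall the mean-field theory. For a probability vector $p$ on $r$ colors let $S(p)=\sum_ap_a\log(rp_a)$ be its entropy relative to the equidistribution $\eq$. With $|\cdot|$ the Euclidean norm, set
\[
\psi_r(b)=\max_p\bigl\{b|p-\eq|^2-S(p)\bigr\},\qquad b\ge0 .
\]
This function is nonnegative, nondecreasing and continuous.

\begin{thm}[Ellis and Wang {\cite[Theorem 2.1]{EW90}}]\label{EW}
Let $r\ge3$ and $\beta_c(r)=\frac{r-1}{r-2}\log(r-1)$. Then $\psi_r(b)=0$ for $b\le\beta_c(r)$, and there is $p^*\ne\eq$ with $S(p^*)=\beta_c(r)|p^*-\eq|^2$.
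\end{thm}

Put $\beta_c(2)=1$ and $\beta_c(1)=\infty$. Then $\beta_c(r)$ is strictly increasing for $r\ge2$, and $\beta_c(r)<r/2$ for $r\ge3$. Clearly $\psi_1=0$. For $p=(\frac{1+m}2,\frac{1-m}2)$ we have $|p-\eq|^2=m^2/2$ and $S(p)\ge m^2/2+m^4/12$, so $\psi_2(1+\eps)\le3\eps^2/4$ for $\eps\ge0$. Altogether, for every $r$,
\begin{equation}\label{flat}
\psi_r(b+\eps)=o(\eps)\quad\text{as }\eps\downarrow0,\qquad\text{if }b<\beta_c(r)\text{ or }b\le1 .
\end{equation}

Next we describe the model with $r$ colors on a subset $\La\subset\De$. Let $P$ be the uniform measure on $\{1,\dots,r\}^\La$ and $E$ its expectation. The centered spins $\xi_x\in\mathbb R^r$, defined by $\xi_x(a)=1_{\sigma(x)=a}-1/r$, satisfy $|\xi_x|\le1$ and $\langle\xi_x,\xi_y\rangle=1_{\sigma(x)=\sigma(y)}-1/r$. Define
\[
Q=\sum_{x,y\in\La}K_{xy}\langle\xi_x,\xi_y\rangle,\qquad
W_r(\La,b)=E\,e^{bQ},\qquad
\mu_\La=\frac{e^{\beta Q}}{W_r(\La,\beta)}\,P .
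\]
The following estimate drives the whole proof.

\begin{prop}\label{free}
Fix $r\ge1$ and $b\ge0$. For all $\La\subset\De$ and all probability vectors $p$,
\[
b|p-\eq|^2\sum_{x,y\in\La}K_{xy}-|\La|S(p)\ \le\ \log W_r(\La,b)\ \le\ |\La|\,\psi_r\bigl(b\kappa(\La)\bigr)+o(N),
\]
where the error is uniform in $\La$. In particular $W_r(\La,b)\ge1$.
\end{prop}

\subsection{The fuzzy Kac-Potts model}

Split the $q$ colors into classes of sizes $r_1,\dots,r_s$, where $1<s<q$. The fuzzy model $\mu_n^T$ is the image of $\mu_n$ under the map $T$ that replaces each color by the index of its class. Given $u\in\T^d$, write $o=\lfloor nu\rfloor$. For $\eta\in\{1,\dots,s\}^{\De\setminus\{o\}}$ let $\gamma^u_n(k|\eta)$ be the $\mu_n^T$-probability of class $k$ at $o$ given $\eta$, and let $\La_k=\La_k(\eta)=\{x:\eta(x)=k\}$.

A \emph{profile} is a vector $\rho=(\rho_1,\dots,\rho_s)$ of nonnegative measurable functions on $\T^d$ with sum one. Profiles carry the weak topology. We write $\eta_n\to\rho$ if
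\[
\frac1N\sum_{x\in\La_k(\eta_n)}f(x/n)\to\int f(v)\rho_k(v)\,dv\qquad\text{for all }k\text{ and all }f\in C(\T^d).
\]
The next definition is that of \cite{JK17}, where $\eta$ is encoded by its empirical color profile.

\begin{defn}
A profile $\rho$ is \emph{good} if, for all $\tilde\rho$ in some neighborhood of $\rho$ and all $u\in\T^d$, the kernels $\gamma_n^u(\cdot|\eta_n)$ converge to one and the same limit $\gamma^u(\cdot|\tilde\rho)$ for all sequences $\eta_n\to\tilde\rho$. Otherwise $\rho$ is \emph{bad}. The fuzzy model is \emph{Gibbs} if every profile is good.
\end{defn}

For the $r$-color model on $\La$ define the local fields $h_x\in\mathbb R^r$ and the factor $A_r(\La)$ by
\[
h_x=\sum_{y\in\La}K_{xy}\xi_y,\qquad A_r(\La)=\mu_\La\Bigl[\frac1r\sum_{a=1}^re^{2\beta h_o(a)}\Bigr].
\]
Note that $|h_x|\le\kappa(\La)$.

\begin{prop}\label{kernel}
Up to a normalization that does not depend on $k$,
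\[
\gamma_n^u(k|\eta)\propto r_k\exp\Bigl(\frac{2\beta}{r_k}\sum_{y\in\La_k}K_{oy}\Bigr)A_{r_k}(\La_k).
\]
In particular the kernels are bounded away from zero, uniformly in $n$ and $\eta$.
\end{prop}

Let $r_*$ denote the smallest class size that is at least three, if there is one.

\begin{thm}[Jahnel and K\"ulske]\label{main}
(i) Suppose that $\beta\le\beta_c(2)$, or that no $r_i$ equals two and $\beta<\beta_c(r_*)$. Then the fuzzy model is Gibbs, and
\begin{equation}\label{limit}
\gamma^u(k|\rho)=\frac{r_k\exp\bigl(2\beta r_k^{-1}(J*\rho_k)(u)\bigr)}{\sum_{l=1}^sr_l\exp\bigl(2\beta r_l^{-1}(J*\rho_l)(u)\bigr)} .
\end{equation}
(ii) If some $r_i\ge3$ and $\beta>\beta_c(r_*)$, then the fuzzy model is non-Gibbs.
\end{thm}

In \cite{JK17}, and again in \cite{HKK19}, part (ii) is stated for $\beta\ge\beta_c(r_*)$. The case of equality depends on $J$.

\begin{thm}\label{threshold}
Suppose that some $r_i\ge3$ and that $\beta=\beta_c(r_*)$.

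\noindent
(a) If $\limsup_nN(\kappa_n-1)>-\infty$, then the fuzzy model is non-Gibbs.

\noindent
(b) If no $r_i$ equals two and
\[
J(v)=1-\frac13\sum_{j\ge1}j^{-3/2}\cos(2\pi j!\,v_1),
\]
then the fuzzy model is Gibbs, with kernel \eqref{limit}.
\end{thm}

\noindent\textbf{Remarks: }
1) The condition in (a) holds for every $J\in C^d(\T^d)$, because the Euler-Maclaurin formula, applied in each coordinate, gives $\kappa_n-1=O(n^{-d})$. This includes the mean-field case $J\equiv1$. The example in (b) shows that the condition cannot be dropped. We do not claim that it is necessary.

\noindent
2) The proof of non-Gibbsianness in \cite{JK17} moves the density of a class slightly above its critical value. At $\beta=\beta_c(r_*)$ that value is already one, so the argument does not apply. In (b) the effective inverse temperature $\beta\kappa_n$ approaches $\beta_c(r_*)$ from below so slowly that the ordered phases never appear.

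\noindent
3) As in \cite{JK17}, the Hamiltonian is a sum over ordered pairs, and $\beta_c(r)$ is the critical value of its mean-field version. The explicit value given in \cite{EW90}, and quoted in \cite{JK17}, is twice ours because it belongs to the Hamiltonian with an extra factor $1/2$.

\section{Proofs}

\subsection{Proof of Proposition \ref{kernel}}\label{sec:kernel}

Sites in different classes never have the same color. Hence, for a fuzzy configuration $\eta$ on all of $\De$, the probability $\mu_n^T(\eta)$ is proportional to $Z(\eta)=\prod_kZ_{r_k}(\La_k)$, where
\begin{equation}\label{Z}
\begin{split}
Z_r(\La)&=\sum_{\sigma\in\{1,\dots,r\}^\La}\exp\Bigl(\beta\sum_{x,y\in\La}K_{xy}1_{\sigma(x)=\sigma(y)}\Bigr)\\
&=r^{|\La|}\exp\Bigl(\frac\beta r\sum_{x,y\in\La}K_{xy}\Bigr)W_r(\La,\beta).
\end{split}
\end{equation}
It follows that $\gamma_n^u(k|\eta)\propto Z_{r_k}(\La_k\cup\{o\})/Z_{r_k}(\La_k)$. Sum over the color $a$ at $o$ and use $1_{\sigma(y)=a}=1/r+\xi_y(a)$. For $o\notin\La$ this gives
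\[
\frac{Z_r(\La\cup\{o\})}{Z_r(\La)}=e^{\beta K_{oo}}\,r\exp\Bigl(\frac{2\beta}r\sum_{y\in\La}K_{oy}\Bigr)A_r(\La).
\]
The first factor is the same for all classes. \Cox

\subsection{Proof of Proposition \ref{free}}\label{sec:free}

\textbf{Lower bound: }
Let $E_p$ be the expectation for independent colors with law $p$. Jensen's inequality gives $\log W_r(\La,b)\ge bE_pQ-|\La|S(p)$. Moreover $E_p\langle\xi_x,\xi_y\rangle\ge|p-\eq|^2$, with equality for $x\ne y$.

\medskip\noindent
\textbf{Upper bound: }
Let $L_m$ be the empirical distribution of $m$ independent uniform colors. It takes at most $(m+1)^r$ values, and $P(L_m=p)\le e^{-mS(p)}$; see \cite[Section 2.1.1]{DZ}. Hence
\begin{equation}\label{types}
E\exp\bigl(cm|L_m-\eq|^2\bigr)\le(m+1)^re^{m\psi_r(c)},\qquad c\ge0 .
\end{equation}
Given $\omega>0$, cut $\T^d$ into $M$ equal cubes, so small that $J(u-v)$ varies by at most $\omega$ on each product of two cubes. This cuts $\La$ into blocks of sizes $m_1,\dots,m_M$. Let $\bar\xi_x$ be the average of $\xi$ over the block containing $x$. Let $\bar K_{xy}$ be the average of $K$ over the pair of blocks containing $x$ and $y$, so that $|K_{xy}-\bar K_{xy}|\le\omega/N$. Then
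\begin{equation}\label{block}
\bar Q:=\sum_{x,y\in\La}\bar K_{xy}\langle\xi_x,\xi_y\rangle=\sum_{x,y\in\La}K_{xy}\langle\bar\xi_x,\bar\xi_y\rangle\le\kappa(\La)\sum_{x\in\La}|\bar\xi_x|^2 ,
\end{equation}
because $K_{xy}\ge0$ and $2\langle\bar\xi_x,\bar\xi_y\rangle\le|\bar\xi_x|^2+|\bar\xi_y|^2$. Also $Q\le\bar Q+\omega N$. The block averages are independent under $P$, and the $i$-th is distributed as $L_{m_i}-\eq$. So \eqref{types} gives
\[
\log W_r(\La,b)\le b\omega N+|\La|\,\psi_r\bigl(b\kappa(\La)\bigr)+Mr\log(N+1).
\]
As $\omega$ is arbitrary and $M$ does not depend on $n$ or $\La$, the claim follows. \Cox

\subsection{Proof of Theorem \ref{main}}\label{sec:main}

\textbf{Part (i): }
Fix $r$ and $\tau>0$. Since $K_{oy}\le\|J\|_\infty/N$, Hoeffding's inequality in each coordinate gives $P(|h_o|>\tau)\le2re^{-cN}$ with $c=2\tau^2/(r\|J\|_\infty^2)$. Put $\delta=c/(1+\beta)$. For every $\eps>0$, distinguishing the cases $Q\le\delta N$ and $Q>\delta N$, we have
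\[
e^{\beta Q}1_{|h_o|>\tau}\le e^{\beta\delta N}1_{|h_o|>\tau}+e^{-\eps\delta N}e^{(\beta+\eps)Q}.
\]
Take expectations and use $W_r(\La,\beta)\ge1$ to get
\begin{equation}\label{key}
\mu_\La(|h_o|>\tau)\le2re^{-\delta N}+e^{-\eps\delta N}W_r(\La,\beta+\eps).
\end{equation}

Now let $\La^n\subset\De$ satisfy $\limsup_n\kappa(\La^n)\le t\le1$, and suppose that $\beta t<\beta_c(r)$ or $\beta t\le1$. By Proposition \ref{free} and \eqref{flat}, for small $\eps$,
\[
\limsup_n\frac1N\log W_r(\La^n,\beta+\eps)\le\psi_r(\beta t+\eps)<\eps\delta .
\]
So the right side of \eqref{key} tends to zero. Since $\tau$ is arbitrary and $h_o$ is bounded,
\begin{equation}\label{A}
A_r(\La^n)\to1 .
\end{equation}

Under the hypotheses of (i) this applies with $t=1$ to every class and every sequence of sets. If $\eta_n\to\rho$, then also $\sum_{y\in\La_k(\eta_n)}K_{oy}\to(J*\rho_k)(u)$, by uniform continuity of $J$. Proposition \ref{kernel} now yields \eqref{limit}, for every $\rho$ and $u$.

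\bigskip\noindent
\textbf{Part (ii): }
Choose a class $k$ with $r_k=r_*$ and any other class $l$. Put $t_c=\beta_c(r_*)/\beta\in(0,1)$. We show that the constant profile $\rho$ with $\rho_k=t_c$ and $\rho_l=1-t_c$ is bad.

Under $\mathbb P_t$ let the $\eta(x)$, $x\in\De$, be independent, equal to $k$ with probability $t$ and to $l$ otherwise. Define the polynomial $F_n(t)=N^{-1}\mathbb E_t\log Z(\eta)$. Differentiating one site at a time and using translation invariance, we get
\begin{equation}\label{russo}
F_n'(t)=\mathbb E_t\log\frac{\gamma_n^0(k|\eta)}{\gamma_n^0(l|\eta)} .
\end{equation}

We compute the limit of $F_n$. In $\mathbb P_t$-probability, $|\La_k|/N\to t$ and $\max_x|\sum_{y\in\La_k}K_{xy}-t|\to0$, by Hoeffding's inequality and a union bound. So the two bounds of Proposition \ref{free}, with the best $p$, give $N^{-1}\log W_{r_k}(\La_k,\beta)\to t\psi_{r_k}(\beta t)$. The same holds for class $l$ with $1-t$ in place of $t$. By \eqref{Z} and bounded convergence,
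\[
F_n(t)\to F(t):=\Phi_{r_k}(t)+\Phi_{r_l}(1-t),
\]
where
\[
\Phi_r(t)=t\log r+\frac{\beta t^2}r+\max_p\bigl\{\beta t^2|p-\eq|^2-tS(p)\bigr\}.
\]
Each $\Phi_r$ is convex, being a maximum of convex functions. For $r=r_*$, Theorem \ref{EW} shows that the maximum in the last formula vanishes for $t\le t_c$, and is at least $\beta t(t-t_c)|p^*-\eq|^2$ for $t\ge t_c$. Thus $\Phi_{r_k}$ has a corner at $t_c$. Adding a convex function cannot remove it, so $F$ is not differentiable at $t_c$.

Suppose that $\rho$ is good, and let $g=\log\bigl(\gamma^0(k|\rho)/\gamma^0(l|\rho)\bigr)$. Take any sequence $t_n\to t_c$ and sample $\eta_n$ from $\mathbb P_{t_n}$. Then $\eta_n\to\rho$ almost surely, by Hoeffding's inequality and Borel-Cantelli for a countable dense set of test functions. The kernels are bounded away from zero, so \eqref{russo} gives $F_n'(t_n)\to g$. Since the sequence $t_n$ was arbitrary, for each $\eps>0$ there is an interval around $t_c$ on which $|F_n'-g|\le\eps$ for all large $n$. Integrating and letting $n\to\infty$, we find
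\[
|F(t)-F(t_c)-g(t-t_c)|\le\eps|t-t_c|
\]
on this interval. So $F$ is differentiable at $t_c$, a contradiction. \Cox

\subsection{Proof of Theorem \ref{threshold}}

We begin with the counterexample.

\medskip\noindent
\textbf{Part (b): }
The function $J$ is continuous and symmetric with integral one, and it is positive because $\sum_jj^{-3/2}<3$. On the grid, the terms with $n\mid j!$ are constant and the others have mean zero. Therefore
\[
1-\kappa_n=\frac13\sum_{j:\,n\mid j!}j^{-3/2}\ge\frac13\sum_{j\ge n}j^{-3/2}\ge\frac2{3\sqrt n}
\]
and
\[
NK_{xy}=\kappa_n-\frac13\sum_{j:\,n\nmid j!}j^{-3/2}\cos\frac{2\pi j!(x_1-y_1)}n .
\]
Each cosine is a positive semidefinite kernel, so $Q\le\kappa_nN^{-1}|\sum_{x\in\La}\xi_x|^2$ for every $\La$. Every class size $r$ has $\psi_r(\beta)=0$. Hence \eqref{types} gives $W_r(\La,\beta/\kappa_n)\le(N+1)^r$. Now use \eqref{key} with $\eps=\beta/\kappa_n-\beta$. Since $\eps N\ge\frac23\beta\sqrt n$, its right side tends to zero uniformly in $\La$. Thus \eqref{A} holds for every class and every sequence of sets, and we conclude as in part (i) of Theorem \ref{main}.

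\bigskip\noindent
\textbf{Part (a): }
Let $r=r_*$, so that $\beta=\beta_c(r)<r/2$. In the first two steps we work with the $r$-color model on $\La=\De$ and show that it is ordered with non-vanishing probability. Throughout, $n$ is large, and $c,C$ denote positive constants that do not depend on $n$.

\medskip
\textbf{Step 1: }We show that for all small $\delta>0$,
\begin{equation}\label{dis}
E\bigl[e^{\beta Q};\,Q\le\delta N\bigr]\le C .
\end{equation}
Choose conjugate exponents $\theta,\theta'>1$ and numbers $b,b'$ with $\theta\beta<b<b'<r/2$. Take the blocks of Section \ref{sec:free} with $\omega=1/(r\theta'\beta)$.

Since $S(p)=\frac r2|p-\eq|^2+O(|p-\eq|^3)$, there is $\tau\in(0,\frac1{2r})$ such that $S(p)\ge b'|p-\eq|^2$ whenever $|p-\eq|\le\tau$. For such $p$, Stirling's formula gives $P(L_m=p)\le Cm^{-(r-1)/2}e^{-mS(p)}$. Summing over the values $p$ of $L_m$, which lie on a lattice of dimension $r-1$ and mesh $1/m$, we obtain
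\[
E\bigl[e^{bm|L_m-\eq|^2};\,|L_m-\eq|\le\tau\bigr]\le Cm^{-(r-1)/2}\sum_pe^{-(b'-b)m|p-\eq|^2}\le C
\]
uniformly in $m$. Let $D=\{|\bar\xi_x|\le\tau\text{ for all }x\}$. By \eqref{block} and independence of the $M$ blocks, $E[e^{\theta\beta\bar Q};D]\le C$.

For $Q-\bar Q$ we use a positivity argument of Ginibre \cite{Gi70}. As
\[
\langle\xi_x,\xi_y\rangle=\frac1r\sum_{j=1}^{r-1}e^{2\pi ij(\sigma(x)-\sigma(y))/r},
\]
every product of such factors has nonnegative expectation under $P$. Expanding the exponential and using $|K_{xy}-\bar K_{xy}|\le\omega/N$, we get
\[
Ee^{\theta'\beta(Q-\bar Q)}\le E\exp\Bigl(\frac1{rN}\sum_{x,y}\langle\xi_x,\xi_y\rangle\Bigr)=E\exp\Bigl(\frac Nr|L_N-\eq|^2\Bigr)\le C .
\]
The last step follows from Hoeffding's bound $P(N|L_N-\eq|^2>z)\le2re^{-2z/r}$.

H\"older's inequality now gives $E[e^{\beta Q};D]\le C$. Each block has at least $N/(2M)$ sites, so $P(D^c)\le Ce^{-cN}$. This proves \eqref{dis} for $\delta\le c/\beta$.

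\medskip
\textbf{Step 2: }Put $\chi=|p^*-\eq|^2$, fix $\delta<\chi$ for which \eqref{dis} holds, and let $G=\{Q>\delta N\}$. We show that $\mu_\De(G)\ge c$ along a subsequence on which $N(1-\kappa_n)\le C$.

We may assume $\mu_\De(G)\le1/2$. Then $W_r(\De,\beta)\le C$ by \eqref{dis}. Let $P^*$ be the product measure with marginal $p^*$. We have $E_{p^*}Q\ge\chi\kappa_nN$ and $S(p^*)=\beta\chi$, so the relative entropy of $P^*$ with respect to $\mu_\De$ satisfies
\[
S(P^*|\mu_\De)=\log W_r(\De,\beta)+NS(p^*)-\beta E_{p^*}Q\le C .
\]
Since $Q\le\kappa_nN$, the bound on $E_{p^*}Q$ also gives $P^*(G)\ge\chi-\delta/\kappa_n\ge c$. The claim follows from the entropy inequality
\[
P^*(G)\log\frac1{\mu_\De(G)}\le S(P^*|\mu_\De)+\log2 .
\]

\medskip
\textbf{Step 3: }Let $r_k=r$ and $l\ne k$, and take $u=0$. We show that the profile $\rho_k\equiv1$ is bad. For sets $\La^n\subset\De\setminus\{0\}$ with $|\La^n|/N\to1$, let $\eta_n$ equal $k$ on $\La^n$ and $l$ elsewhere. Then $\eta_n$ converges to this profile. Class $l$ has $o(N)$ sites, so Proposition \ref{kernel} gives
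\[
\frac{\gamma_n^0(k|\eta_n)}{\gamma_n^0(l|\eta_n)}=(1+o(1))\,\frac r{r_l}\,e^{2\beta/r}A_r(\La^n).
\]
It suffices to find one such sequence with $A_r(\La^n)\to1$ and one with $\limsup_nA_r(\La^n)>1$.

For fixed $m\ge2$, the sets $\La^n=\{x\in\{0,\dots,n-1\}^d:m\nmid x_1\}$ satisfy $\kappa(\La^n)\to1-1/m$, so \eqref{A} holds. Letting $m\to\infty$ slowly with $n$ gives the first sequence.

For the second take $\La^n=\De\setminus\{0\}$. In the model on $\De$ we have $Q\le\sum_x|h_x|$. Translation invariance and Step 2 therefore give $\mu_\De[|h_0|]\ge\delta\mu_\De(G)\ge c$ along the subsequence. Removing the site $0$ changes $Q$ by at most $2\kappa_n$ and $h_0$ by $O(1/N)$, so $\mu_{\La^n}[|h_0|]\ge c$ with a smaller constant. Finally, the coordinates of $h_0$ are bounded and sum to zero, so Taylor's formula gives $\frac1r\sum_ae^{2\beta h_0(a)}\ge1+c|h_0|^2$. Hence $\limsup_nA_r(\La^n)>1$. \Cox

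\end{document}
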